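# The twisted inverse image as a derived functor of Cousin complexes on formal schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipman, Nayak and Sastry built from local residues a pseudofunctor $(-)^\sharp$ on Cousin complexes over formal schemes, and Sastry showed that it approximates the duality pseudofunctor $(-)^!$. We prove that the approximation determines the original. On a finite-dimensional CM-excellent formal scheme with a codimension function, totalization identifies the bounded-below derived category of Cousin complexes with that of quasi-coherent torsion modules, and $f^!$ becomes the *right derived functor* of $f^\sharp$. No dualizing complex is assumed. CM-excellence is necessary for the identification to hold on all integral closed subschemes. We deduce a uniqueness theorem for $f^!$ which reduces compatibilities to statements about injective hulls of residue fields. We also answer negatively a question of Lipman, Nayak and Sastry on maps essentially of finite type.

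**Contents**

1. Introduction and main results
2. Preliminaries on formal schemes
3. Injective Cousin complexes
4. Totalization
5. The main theorem
6. Some explicit descriptions

## 1. Introduction and main results

### 1.1. Introduction

Grothendieck duality on formal schemes has an abstract form and a concrete one. In the abstract form, $f^!$ is a right adjoint of $\mathbf Rf_*$ for pseudo-proper $f$ [AJL], extended by pasting to composites of compactifiable maps [Na]. In the concrete form [LNS], a functor $f^\sharp$ on Cousin complexes is assembled point by point from Huang's functors on zero-dimensional modules [Hu].

Sastry [Sa] proved that $f^\sharp M$ is the Cousin complex of $f^!M$. Passing to the Cousin complex loses information, however, and most complexes are not isomorphic to Cousin complexes. We ask whether the concrete theory nevertheless determines the abstract one. The Main Theorem (§1.3) shows that it does for finite-dimensional CM-excellent formal schemes.

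The relation to earlier work is as follows.

First, Suominen [Su] identified Cousin complexes with Cohen–Macaulay complexes. Given a dualizing complex, those with coherent homology are dual to coherent sheaves; see [YZ] and [LNS, §9.3].

Second, on ordinary affine schemes the equivalence of derived categories is essentially known. Hrbek, Nakamura and Šťovíček [HNŠ] introduced the products of duals of local cohomology used in §3, and proved a cotilting property for them over finite-dimensional quotients of Cohen–Macaulay rings. Hrbek and Martini [HM] characterized those rings by a related derived duality. We carry their idea to global formal schemes. The property we need is that the resulting injective Cousin complexes consist of injective sheaves.

Third, Sastry's comparison of $f^\sharp$ with $f^!$ on a single Cousin complex is the starting point of §5. The contribution here is the identification of the functors on the whole bounded-below derived category, with the resulting uniqueness theorem. Gaitsgory [Ga] gives a different treatment of higher coherence for $f^!$, over fields of characteristic zero.

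The result has definite limits. It completes an existing theory and does not settle one of the large open problems of the subject. Besides [LNS], its deep inputs are Sastry's trace theorem and Kawasaki's finiteness theorem [Kw]. Unbounded complexes and infinite Krull dimension are not treated.

### 1.2. Terminology and basic issues

We use the category $\mathbb F_{\rm c}$ of [LNS]. An object $(\mathscr X,\Delta)$ is a noetherian universally catenary formal scheme with a codimension function. A morphism $f$ is essentially of pseudo-finite type and satisfies
$$\Delta(x)=\Delta(f(x))-\operatorname{tr.deg}_{k(f(x))}k(x).$$
**All formal schemes below have finite Krull dimension.** In particular $\Delta$ is bounded.

Write $\mathcal O_x$ for the local ring at $x$, $\mathfrak m_x$ for its maximal ideal, and $J(x)$ for an injective hull of $k(x)$. For an $\mathfrak m_x$-torsion module $N$, let $i_xN$ be the constant sheaf $N$ on $\overline{\{x\}}$, extended by zero. A *Cousin complex* is a complex $M$ whose term in degree $q$ has the form
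$$\bigoplus_{\Delta(x)=q}i_xM(x),\qquad M(x)\text{ an }\mathfrak m_x\text{-torsion module}.$$
These complexes form an abelian category $\operatorname{Coz}(\mathscr X)$, in which exactness is tested by the functors $M\mapsto M(x)$. We call $M$ *Gorenstein* if every $M(x)$ is injective.

Let $\mathbf D(\mathscr X)$ be the derived category of complexes with quasi-coherent torsion homology. An object $F\in\mathbf D^+(\mathscr X)$ is *Cohen–Macaulay* (CM) if $H^n_xF=0$ for $n\ne\Delta(x)$. The Cousin functor $E$ satisfies $(EF)(x)=H_x^{\Delta(x)}F$.

For $f\colon\mathscr X\to\mathscr Y$ in $\mathbb F_{\rm c}$, the functor $f^\sharp\colon\operatorname{Coz}(\mathscr Y)\to\operatorname{Coz}(\mathscr X)$ satisfies
$$(f^\sharp M)(x)=(\hat f_x)_\sharp\,M(f(x)).\tag{1}$$
Here $\hat f_x$ is the map of complete local rings and $(-)_\sharp$ is Huang's functor.

**Example 1.2.1.** Let $f\colon\operatorname{Spec}\mathbb F_p\to\operatorname{Spec}\mathbb Z$ be the inclusion, and let $M$ be $\mathbb Z/p$ in degree 1. Then $f^\sharp M$ is $\mathbb Z/p$ in degree 1, whereas $f^!M$ has a second copy of $\mathbb Z/p$ in degree 2. That copy is recovered by applying $f^\sharp$ to the resolution $J(p)\xrightarrow{p}J(p)$ of $M$ in the category of Cousin complexes.

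To repeat this in general one needs enough Gorenstein Cousin complexes. The difficulty is to embed the modules $M(x)$ in injectives compatibly with the differential of $M$. The following condition makes this possible.

**Definition 1.2.2** (cf. [Če]). We call $\mathscr X$ *CM-excellent* if the local rings of its underlying reduced scheme have Cohen–Macaulay formal fibers, and every integral closed subscheme has a nonempty Cohen–Macaulay open subset.

Here and below, an integral closed subscheme is an ordinary scheme. The condition holds if the underlying scheme is excellent or has a dualizing complex. It passes to the source of any $\mathbb F_{\rm c}$-map to $\mathscr X$. It also implies that Cohen–Macaulay loci are open in all schemes of finite type over the underlying scheme; see [Če, §1].

### 1.3. Outline and statement of the theorem

**(A)** A complex of Cousin complexes is a double complex of sheaves. Taking its total complex defines a functor
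$$\operatorname{Tot}\colon\mathbf D^+(\operatorname{Coz}(\mathscr X))\longrightarrow\mathbf D^+(\mathscr X).$$

**(B)** When $\mathscr X$ is CM-excellent, we construct enough injectives in $\operatorname{Coz}(\mathscr X)$ and show that they are Gorenstein (§3).

**(C)** The functor $f^\sharp$ preserves Gorenstein complexes. It can therefore be derived compatibly with composition (§5.1).

**Main Theorem.**

(i) *An object $(\mathscr X,\Delta)$ is CM-excellent if and only if $\operatorname{Tot}$ is an equivalence for $\mathscr X$ and for each of its integral closed subschemes.*

*For maps $f\colon\mathscr X\to\mathscr Y$ between CM-excellent objects, the following hold.*

(ii) *The derived functors $\mathbf Rf^\sharp$ exist and form a pseudofunctor. Hence so do the functors*
$$f^\dagger:=\operatorname{Tot}\circ\,\mathbf Rf^\sharp\circ\operatorname{Tot}^{-1}\colon\ \mathbf D^+(\mathscr Y)\longrightarrow\mathbf D^+(\mathscr X).$$

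(iii) *If $f$ is pseudo-proper, then $f^\dagger$ is right adjoint to $\mathbf Rf_*$, and the counit is the totalization of Sastry's residue trace. If $f$ is an open immersion, then $f^\dagger\cong f^*$. Thus $f^\dagger\cong f^!$ for every composite of compactifiable maps.*

(iv) *If $f$ is smooth of relative dimension $d$, then, with $\varGamma'_{\mathscr X}$ the torsion functor,*
$$f^\dagger F\cong\mathbf R\varGamma'_{\mathscr X}(f^*F\otimes\omega_f[d]).$$

(v) *Let $\Phi\colon\mathbf D^+(\mathscr Y)\to\mathbf D^+(\mathscr X)$ be an enhanced, bounded-below functor taking Gorenstein Cousin complexes to CM complexes. Every isomorphism $E\Phi\cong f^\sharp$ on $\operatorname{Coz}(\mathscr Y)$ extends to an isomorphism $\Phi\cong f^\dagger$, uniquely up to contractible choice.*

**(D)** We prove (i) in §4 by resolving arbitrary complexes by the injectives of step (B). Parts (ii)–(v) are proved in §5.

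### 1.4. Conventions

Complexes are indexed cohomologically. A functor $\Phi$ is *bounded below* if there is an integer $e$ with $\Phi(\mathbf D^{\ge m})\subset\mathbf D^{\ge m-e}$ for all $m$.

An *enhanced* functor is an exact functor of the usual stable $\infty$-categories. This language is needed only for (iv), (v) and §5.3. We write $\mathbf K^+$ for the homotopy category of bounded-below complexes.

## 2. Preliminaries on formal schemes

### 2.1. Torsion modules and local cohomology

Let $\mathcal A$ be the category of quasi-coherent torsion modules on $\mathscr X$. It is a locally noetherian Grothendieck category. Its injectives are the direct sums of sheaves $i_xJ(x)$, and their stalks are injective [LNS, 2.3.6]. So a Gorenstein Cousin complex is a bounded complex of injectives. We identify $\mathbf D(\mathcal A)$ with $\mathbf D(\mathscr X)$ by [AJL, 5.3.1].

For $F\in\mathbf D(\mathscr X)$ put $H^n_xF:=H^n_{\mathfrak m_x}(F_x)$. On $\mathbf D^+$ this is the usual local cohomology [LNS, §3.1]. It commutes with direct sums. On a single sheaf it vanishes for $n>\Delta(x)-\min\Delta$, by Grothendieck's vanishing theorem.

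**Lemma 2.1.1.** *If $F\in\mathbf D^+(\mathscr X)$ and $H^n_xF=0$ for all $n$ and $x$, then $F=0$.*

*Proof.* Otherwise let $H^aF$ be the lowest nonzero homology sheaf, and let $x$ be an associated point of it. Then $H^a_xF=H^0_x(H^aF)\ne0$. ∎

Let $i\colon Z\to\mathscr X$ be an integral closed subscheme with generic point $z$. The right adjoint of $i_*$ is $i^!=\mathbf R\mathcal Hom(\mathcal O_Z,-)$. For $F\in\mathbf D^+(\mathscr X)$ we have
$$(i^!F)_z\cong\mathbf R\operatorname{Hom}_{\mathcal O_z}(k(z),F_z).$$

**Lemma 2.1.2.** *An object $F\in\mathbf D^+(\mathscr X)$ is isomorphic to a Gorenstein Cousin complex if and only if, for every such $Z$, the homology of $(i^!F)_z$ is concentrated in degree $\Delta(z)$.*

*Proof.* The functor $\operatorname{Hom}_{\mathcal O_z}(k(z),(-)_z)$ kills $i_xJ(x)$ for $x\ne z$. This proves necessity.

Conversely, the condition says that the minimal injective resolution of $F_z$ contains $J(z)$ only in degree $\Delta(z)$. Hence $H^n_zF$ vanishes for $n\ne\Delta(z)$ and is injective for $n=\Delta(z)$. So $F$ is CM and $EF$ is Gorenstein. By Suominen's theorem [LNS, §3.3], $F\cong EF$. ∎

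### 2.2. Annihilators of local cohomology

A *uniform annihilator* of a noetherian domain $A$ is an element $c\ne0$ such that
$$c\,H^n_{\mathfrak pA_{\mathfrak p}}(A_{\mathfrak p})=0\qquad\text{for all primes }\mathfrak p\text{ and all }n<\operatorname{ht}\mathfrak p.$$

We use the following case of Kawasaki's theorem [Kw, Theorem 1.1]. *Let $A$ be a universally catenary noetherian domain with Cohen–Macaulay formal fibers. Suppose every finitely generated $A$-algebra has open Cohen–Macaulay locus. Then the Cousin complex of $A$ has finitely generated homology.*

The next consequence is known in substance; compare [DJ].

**Lemma 2.2.1.** *The formal scheme $\mathscr X$ is CM-excellent if and only if $A$ has a uniform annihilator whenever $\operatorname{Spec}A$ is a nonempty affine open subset of an integral closed subscheme of $\mathscr X$.*

*Proof.* Suppose $\mathscr X$ is CM-excellent. Let $K$ be the cone of the augmentation from $A$ to its Cousin complex for the height function. The homology of $K$ is bounded and finitely generated, and it vanishes generically. So some $c\ne0$ acts as zero on $K$ in the derived category.

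The Cousin complex has no local cohomology at $\mathfrak p$ below degree $\operatorname{ht}\mathfrak p$. For $n<\operatorname{ht}\mathfrak p$, the module $H^n_{\mathfrak p}(A_{\mathfrak p})$ is therefore a quotient of $H^{n-1}_{\mathfrak p}(K_{\mathfrak p})$. Hence $c$ kills it.

Conversely, let $c$ be a uniform annihilator of $A$. By local duality, the dualizing complex of $\widehat{A_{\mathfrak p}}$ has homology in only one degree after $c$ is inverted. Thus $\widehat{A_{\mathfrak p}}[1/c]$ is Cohen–Macaulay for every $\mathfrak p$. It follows that $A[1/c]$ and the generic formal fibers of the rings $A_{\mathfrak p}$ are Cohen–Macaulay. Every formal fiber in Definition 1.2.2 is a generic formal fiber of this kind. ∎

## 3. Injective Cousin complexes

We first construct objects dual to local cohomology on an arbitrary $(\mathscr X,\Delta)$. CM-excellence enters in §3.3.

### 3.1. Complexes dual to local cohomology

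Let $\mathbf y=(y_\alpha)$ be a family of points of $\mathscr X$, with repetitions allowed. Brown representability holds in the derived category of a Grothendieck category [AJS]. It gives an object $C_{\mathscr X}(\mathbf y)$ and isomorphisms, natural in $F\in\mathbf D(\mathscr X)$,
$$\operatorname{Hom}\big(F,C_{\mathscr X}(\mathbf y)\big)\cong\prod_\alpha\operatorname{Hom}_{\mathcal O_{y_\alpha}}\big(H_{y_\alpha}^{\Delta(y_\alpha)}F,\ J(y_\alpha)\big).\tag{2}$$

**Lemma 3.1.1.**

(a) *The object $C_{\mathscr X}(\mathbf y)$ lies in $\mathbf D^+(\mathscr X)$.*

(b) *For an integral closed subscheme $i\colon Z\to\mathscr X$, we have $i^!C_{\mathscr X}(\mathbf y)\cong C_Z(\mathbf y')$, where $\mathbf y'$ is the subfamily of points in $Z$.*

(c) *Every $F\in\mathbf D(\mathscr X)$ has a map to some $C_{\mathscr X}(\mathbf y)$ which is injective on $H_x^{\Delta(x)}$ for all $x$.*

*Proof.* (a) Put $C=C_{\mathscr X}(\mathbf y)$ and $a=\min\Delta$. The right side of (2) vanishes for $F\in\mathbf D^{<a}$. So the map $\tau_{<a}C\to C$ is zero, which forces $\tau_{<a}C=0$.

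(b) For $G\in\mathbf D(Z)$, the module $H^n_y(i_*G)$ is $H^n_yG$ if $y\in Z$, and is zero otherwise. Also $\operatorname{Hom}(\mathcal O_{Z,y},J(y))$ is the injective hull of $k(y)$ over $\mathcal O_{Z,y}$. Hence the two objects represent the same functor.

(c) Index $\mathbf y$ by all pairs $(y,\lambda)$ with $\lambda\colon H_y^{\Delta(y)}F\to J(y)$. The family of all the maps $\lambda$ defines a map $F\to C_{\mathscr X}(\mathbf y)$. By naturality of (2), each $\lambda$ factors through $H_y^{\Delta(y)}C_{\mathscr X}(\mathbf y)$. Since $J(y)$ is a cogenerator, injectivity follows. ∎

### 3.2. Generic stalks

**Proposition 3.2.1.** *Let $(Z,\Delta)\in\mathbb F_{\rm c}$ be an integral scheme with generic point $z$. The following are equivalent.*

(a) *For every $\mathbf y$, the homology of $C_Z(\mathbf y)_z$ is concentrated in degree $\Delta(z)$.*

(b) *The ring of each nonempty affine open subset of $Z$ has a uniform annihilator.*

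*Proof.* Let $u\colon\operatorname{Spec}A\to Z$ be a nonempty affine open subset, and let $y$ correspond to a prime $\mathfrak p\subset A$. Let $K_y$ be the Čech complex on generators of $\mathfrak p$, tensored with $A_{\mathfrak p}$. This is a bounded complex of flat $A$-modules, and $H^n_y(\widetilde N)=H^n(K_y\otimes_AN)$ for every $A$-complex $N$. Put
$$D_y:=\operatorname{Hom}_A^\bullet(K_y,J(y))[-\Delta(y)].$$
As $J(y)$ is injective over $A$, tensor–Hom adjunction gives
$$\operatorname{Hom}_{\mathbf D(A)}(N,D_y)\cong\operatorname{Hom}_A\big(H_y^{\Delta(y)}\widetilde N,\ J(y)\big).$$
So if all the $y_\alpha$ lie in $\operatorname{Spec}A$, then
$$C_Z(\mathbf y)\cong\mathbf Ru_*\Big(\prod_\alpha D_{y_\alpha}\Big)^{\sim}.$$

Let $Q$ be the fraction field of $A$. Since $\Delta(y)=\Delta(z)+\operatorname{ht}\mathfrak p$, we obtain
$$H^{\Delta(z)+j}C_Z(\mathbf y)_z\cong Q\otimes_A\prod_\alpha N^j_{y_\alpha},\qquad N^j_y:=\operatorname{Hom}_A\big(H_{\mathfrak p}^{\operatorname{ht}\mathfrak p-j}(A_{\mathfrak p}),\,J(y)\big).\tag{3}$$
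The modules $N^j_y$ vanish unless $0\le j\le\dim A$.

Assume (b). For $j>0$ a uniform annihilator kills the whole product in (3), so (3) vanishes. An arbitrary family splits into finitely many subfamilies, each contained in an affine open subset, and $C_Z(\mathbf y)$ splits accordingly. This proves (a).

Assume (a), and fix $j>0$. Index $\mathbf y$ by all pairs $(y,\nu)$ with $y\in\operatorname{Spec}A$ and $\nu\in N^j_y$. By (3), the element $(\nu)_{(y,\nu)}$ of the product is killed by some $c_j\ne0$. Then $c_j$ kills every $N^j_y$, hence every $H_{\mathfrak p}^{\operatorname{ht}\mathfrak p-j}(A_{\mathfrak p})$. The product $c_1\cdots c_{\dim A}$ is a uniform annihilator. ∎

### 3.3. The CM-excellent case

Assume that $\mathscr X$ is CM-excellent. By 2.2.1, 3.1.1(b) and 3.2.1, each $C_{\mathscr X}(\mathbf y)$ satisfies the criterion of Lemma 2.1.2. We may therefore take it to be a Gorenstein Cousin complex. We call these complexes *standard*. Finite direct sums of standard complexes are standard.

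**Proposition 3.3.1.** *Let $M$ be a Cousin complex and $I$ a standard one.*

(a) *The complex $\operatorname{Hom}^\bullet_{\mathcal A}(M,I)$ lies in degrees $0,\dots,\max\Delta-\min\Delta$, and is a resolution of $\operatorname{Hom}_{\operatorname{Coz}}(M,I)$.*

(b) *The object $I$ is injective in $\operatorname{Coz}(\mathscr X)$, and $M$ embeds in a standard complex. Hence all injectives of $\operatorname{Coz}(\mathscr X)$ are Gorenstein.*

*Proof.* A nonzero map $i_xN\to i_{x'}N'$ requires $x'\in\overline{\{x\}}$. This gives the range of degrees, and shows that $H^0$ is $\operatorname{Hom}_{\operatorname{Coz}}(M,I)$.

Since $I$ is a bounded complex of injectives, the $n$-th homology of $\operatorname{Hom}^\bullet_{\mathcal A}(M,I)$ is $\operatorname{Hom}_{\mathbf D}(M[-n],I)$. Now $H_y^mM$ is $M(y)$ for $m=\Delta(y)$, and is zero otherwise. By (2), the homology vanishes for $n\ne0$, and
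$$\operatorname{Hom}_{\operatorname{Coz}}(M,I)\cong\prod_\alpha\operatorname{Hom}(M(y_\alpha),J(y_\alpha)).$$
This is exact in $M$, so $I$ is injective. Lemma 3.1.1(c) supplies the embedding. Finally, a direct summand of a Gorenstein complex is Gorenstein. ∎

## 4. Totalization

Let $M^\bullet$ be a bounded-below complex in $\operatorname{Coz}(\mathscr X)$. The sheaf $i_{x'}N$ has no local cohomology at $x\ne x'$, and its local cohomology at $x'$ is $N$ in degree 0. Hence
$$H_x^{\Delta(x)+j}(\operatorname{Tot}M^\bullet)\cong H^j\big(M^\bullet(x)\big).\tag{4}$$
By Lemma 2.1.1, $\operatorname{Tot}$ kills acyclic complexes. So it defines the functor of step (A). In §§4.1–4.2 we assume $\mathscr X$ CM-excellent.

### 4.1. Full faithfulness

**Proposition 4.1.1.** *Let $M^\bullet$ and $I^\bullet$ be bounded-below complexes in $\operatorname{Coz}(\mathscr X)$, with every $I^j$ standard. Then*
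$$\operatorname{Hom}^\bullet_{\operatorname{Coz}}(M^\bullet,I^\bullet)\longrightarrow\operatorname{Hom}^\bullet_{\mathcal A}(\operatorname{Tot}M^\bullet,\operatorname{Tot}I^\bullet)$$
*is a quasi-isomorphism. Consequently $\operatorname{Tot}$ is fully faithful.*

*Proof.* The target is the total complex of a double complex whose $k$-th row is
$$\prod_j\operatorname{Hom}^\bullet_{\mathcal A}(M^j,I^{j+k}).$$
By 3.3.1(a), this row resolves $\prod_j\operatorname{Hom}_{\operatorname{Coz}}(M^j,I^{j+k})$, and its length is bounded independently of $k$. The first assertion follows.

Every object of $\mathbf D^+(\operatorname{Coz}(\mathscr X))$ is isomorphic to such an $I^\bullet$, by 3.3.1(b). Both $I^\bullet$ and $\operatorname{Tot}I^\bullet$ are bounded-below complexes of injectives in their respective categories. So the two Hom complexes compute morphisms in the two derived categories. ∎

### 4.2. Essential surjectivity

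Say that $F\in\mathbf D^+(\mathscr X)$ *starts at $m$* if $H_x^{\Delta(x)+j}F=0$ for all $x$ and all $j<m$. Since $\Delta$ is bounded, every $F$ starts at some integer.

**Proposition 4.2.1.** *Every bounded-below complex $F$ in $\mathcal A$ has a quasi-isomorphism $F\to\operatorname{Tot}I^\bullet$, with $I^\bullet$ a bounded-below complex of standard Cousin complexes.*

*Proof.* We construct bounded complexes $I^{\le m}$ of standard objects, and chain maps
$$\phi_m\colon F\to T_m:=\operatorname{Tot}I^{\le m},$$
such that the cone $F_m$ of $\phi_m$ starts at $m$. For $m\ll0$ take $I^{\le m}=0$.

Suppose $\phi_m$ has been constructed. By 3.1.1(c), there are a standard $I^{m+1}$ and a map $\psi\colon F_m\to I^{m+1}[-m]$ which is injective on every $H_x^{\Delta(x)+m}$. Its target is a bounded complex of injectives, so we may take $\psi$ to be a chain map.

By 4.1.1, the restriction $\psi|_{T_m}$ is homotopic to the totalization of a chain map $I^{\le m}\to I^{m+1}[-m]$. The inclusion $T_m\subset F_m$ splits in each degree, so the homotopy extends to $F_m$. After changing $\psi$ by this homotopy, we may assume that $\psi|_{T_m}$ equals that totalization.

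The chain map is given by a morphism $I^m\to I^{m+1}$ vanishing on the image of $I^{m-1}$. It therefore extends $I^{\le m}$ to a complex $I^{\le m+1}$. The remaining component of $\psi$ is a null-homotopy of $\psi|_{T_m}\circ\phi_m$. It lifts $\phi_m$ to a chain map $\phi_{m+1}$ with
$$F_{m+1}\cong\operatorname{cone}(\psi)[-1].$$
By the long exact local cohomology sequence and the injectivity property of $\psi$, the complex $F_{m+1}$ starts at $m+1$.

The maps $\phi_m$ stabilize in each degree and define $\phi\colon F\to\operatorname{Tot}I^\bullet$. By (4), the kernel of $\operatorname{Tot}I^\bullet\to T_m$ starts at $m+1$. So the cone of $\phi$ starts at $m$ for every $m$. By 2.1.1 it is acyclic. ∎

Integral closed subschemes inherit CM-excellence. Thus 4.1.1 and 4.2.1 prove the "only if" part of (i).

### 4.3. The converse

Let $Z\subset\mathscr X$ be an integral closed subscheme, with generic point $z$, for which $\operatorname{Tot}$ is an equivalence. Given $\mathbf y$, write $C_Z(\mathbf y)\cong\operatorname{Tot}N$ with $N\in\mathbf D^+(\operatorname{Coz}(Z))$. For $M\in\operatorname{Coz}(Z)$, full faithfulness and (2) show that

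- $\operatorname{Hom}(M[-j],N)=0$ for $j\ne0$;
- $\operatorname{Hom}(M,N)$ is an exact functor of $M$.

Taking $M$ to be the lowest homology object of $N$ shows that $H^jN=0$ for $j<0$. Therefore $\operatorname{Hom}(M,H^0N)=\operatorname{Hom}(M,N)$, and $H^0N$ is injective.

It follows that $H^0N\to N$ induces isomorphisms on $\operatorname{Hom}(M[-j],-)$ for all $M$ and $j$. Its cone $\tau_{\ge1}N$ thus receives no nonzero map from any $M[-j]$. Being bounded below, the cone is zero.

So $C_Z(\mathbf y)$ is isomorphic to a Cousin complex, and its stalk at $z$ lies in degree $\Delta(z)$. If this holds for every $Z$, then 3.2.1 and 2.2.1 show that $\mathscr X$ is CM-excellent. This completes the proof of (i). ∎

## 5. The main theorem

Throughout this section $f\colon\mathscr X\to\mathscr Y$ is an $\mathbb F_{\rm c}$-map of CM-excellent formal schemes. We write $\operatorname{Gor}\subset\operatorname{Coz}$ for the full subcategory of Gorenstein complexes.

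### 5.1. Deriving the pseudofunctor

Each map $\phi=\hat f_x$ factors as $R\to P\to S$, where $R\to P$ is a smooth map of complete local rings and $P\to S$ is surjective. Put $r=\dim P/\mathfrak m_RP$. By [LNS, 4.3.1],
$$\phi_\sharp N\cong\operatorname{Hom}_P\big(S,\ H^r_{\mathfrak m_P}(N\otimes_R\omega_{P/R})\big),\tag{5}$$
and each of the two steps takes an injective hull of the residue field to another such hull.

The inner functor is exact, because $P$ is flat over $R$ with regular closed fiber. Hence $\phi_\sharp$ is left exact, commutes with direct sums, and preserves injectives. By (1), $f^\sharp$ is left exact and preserves Gorenstein complexes.

Let $G^\bullet\in\mathbf K^+(\operatorname{Gor}(\mathscr Y))$ be acyclic in $\operatorname{Coz}(\mathscr Y)$. Each $G^\bullet(y)$ is a bounded-below acyclic complex of injectives, so it is contractible. By (1), $f^\sharp G^\bullet$ is acyclic.

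By 3.3.1(b), $\mathbf D^+(\operatorname{Coz})$ is the localization of $\mathbf K^+(\operatorname{Gor})$ at the quasi-isomorphisms. We have just shown that the termwise functors $f^\sharp$ descend to these localizations, where they compute $\mathbf Rf^\sharp$. The comparison and unit isomorphisms of $(-)^\sharp$ descend with them, and they still satisfy the pseudofunctor identities. This proves (ii). ∎

### 5.2. Pseudo-proper maps

Let $f$ be pseudo-proper. Then $\mathbf Rf_*$ has a bounded-below right adjoint $f^!$ [AJL, Theorem 6.1].

We use two results of Sastry [Sa]. The sum of local residues is a map of complexes
$$\operatorname{Tr}_f\colon f_*f^\sharp M\to M,$$
natural in $M\in\operatorname{Coz}(\mathscr Y)$. Its adjoint $\gamma_f(M)\colon f^\sharp M\to f^!M$ becomes an isomorphism after applying $E$.

The next lemma is also due to Sastry. We include its deduction from these two statements.

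**Lemma 5.2.1.** *If $M$ is Gorenstein, then $\gamma_f(M)$ is an isomorphism.*

*Proof.* Since $E\gamma_f(M)$ is an isomorphism, it suffices by 2.1.1 to show that $f^!M$ is CM.

Let $x\in\mathscr X$ and $y=f(x)$. Let $i\colon Z\to\mathscr X$ and $i'\colon Z'\to\mathscr Y$ be their reduced closures, and let $g\colon Z\to Z'$ be the induced proper map. Right adjoints compose, so $i^!f^!M\cong g^!i'^!M$.

By 2.1.2, $(i'^!M)_y\cong V[-\Delta(y)]$ for a $k(y)$-vector space $V$. By flat base change, the restriction of $g^!i'^!M$ to the generic fiber $Z_y$ is $V\otimes\omega^\bullet[-\Delta(y)]$. Here $\omega^\bullet$ is the dualizing complex of $Z_y$ over $k(y)$.

At the generic point $x$, this complex has homology only in degree $\Delta(y)-\dim Z_y=\Delta(x)$. Now apply 2.1.2. ∎

For $G^\bullet\in\mathbf K^+(\operatorname{Gor}(\mathscr Y))$, the complex $\operatorname{Tot}f^\sharp G^\bullet$ is a bounded-below complex of injectives. Totalizing the trace gives a map
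$$\mathbf Rf_*\operatorname{Tot}f^\sharp G^\bullet=\operatorname{Tot}f_*f^\sharp G^\bullet\longrightarrow\operatorname{Tot}G^\bullet.$$
Its adjoint is a map of triangulated functors
$$\gamma\colon\operatorname{Tot}f^\sharp G^\bullet\longrightarrow f^!\operatorname{Tot}G^\bullet.$$

By 5.2.1 and induction on length, $\gamma$ is an isomorphism when $G^\bullet$ is bounded. For general $G^\bullet$, the cone of $\gamma$ is therefore unchanged when $G^\bullet$ is replaced by its subcomplex of terms in degrees $\ge m$. Since $f^!$ is bounded below, that cone lies in $\mathbf D^{\ge m-e}$ for a constant $e$ independent of $m$. So it is zero.

Thus $f^\dagger\cong f^!$, with the asserted counit. For an open immersion, $f^\sharp$ is naturally isomorphic to restriction [LNS, Main Theorem], and restriction commutes with $\operatorname{Tot}$. This proves (iii). ∎

### 5.3. Uniqueness, and smooth maps

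We use the universal property of derived categories, in the form dual to [Lu, Theorem 1.3.3.2]. *Let $\mathcal B$ and $\mathcal B'$ be abelian categories with enough injectives. Consider the enhanced functors $\mathbf D^+(\mathcal B)\to\mathbf D^+(\mathcal B')$ which preserve $\mathbf D^{\ge0}$ and take injectives of $\mathcal B$ into $\mathcal B'$. Taking $H^0$ is an equivalence from the $\infty$-category of these functors to the ordinary category of left exact functors $\mathcal B\to\mathcal B'$.*

*Proof of (v).* Totalization is defined on complexes, so the equivalence in (i) is enhanced. By (4), it carries $\mathbf D^{\ge0}(\operatorname{Coz})$ onto the objects starting at 0. For $N\in\mathbf D^{\ge0}(\operatorname{Coz})$, the map $H^0N\to\operatorname{Tot}N$ induces an isomorphism $H^0N\cong E(\operatorname{Tot}N)$, again by (4).

Let $F\in\mathbf D^+(\mathscr Y)$ start at 0. Write $F=\operatorname{Tot}I^\bullet$ with $I^j$ standard and $I^j=0$ for $j<0$. Each $\Phi(I^j)$ is CM, so $\Phi(\operatorname{Tot}I^{\le m})$ starts at 0. For large $m$ the same holds for $\Phi(\operatorname{Tot}I^{>m})$, because $\Phi$ is bounded below. Hence $\Phi F$ starts at 0.

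The universal property therefore applies to both $\Phi$ and $f^\dagger$. Their associated left exact functors are $E\Phi$ and $f^\sharp$, and (v) follows. ∎

*Proof of (iv).* The functor $\Phi=\mathbf R\varGamma'_{\mathscr X}(f^*(-)\otimes\omega_f[d])$ is enhanced and bounded below. It takes Cousin complexes to CM complexes [LNS, 5.1.3], and $E\Phi\cong f^\sharp$ [LNS, §8.1]. Apply (v). ∎

**Corollary 5.3.1.** *Two enhanced endomorphisms of $f^\dagger$ which agree on all the sheaves $i_yJ(y)$ are homotopic. The homotopy is unique up to contractible choice.*

*Proof.* By the universal property, the space of such endomorphisms is the set of endomorphisms of $f^\sharp$. Let $\eta$ be the difference of the two given ones.

Fix $M\in\operatorname{Coz}(\mathscr Y)$ and $x\in\mathscr X$. Put $y=f(x)$ and $q=\Delta(y)$, and embed $M(y)$ in a direct sum $J$ of copies of $J(y)$. Let $\sigma_{\ge q}M$ be the subcomplex of terms of degree at least $q$. Consider the maps of Cousin complexes
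$$M\longleftarrow\sigma_{\ge q}M\longrightarrow i_yJ[-q].$$
At $y$, the first is bijective and the second injective. By (1), the same holds at $x$ after applying $f^\sharp$.

Since $f^\sharp$ commutes with direct sums, $\eta$ vanishes on $i_yJ[-q]$. Naturality now gives $\eta_M(x)=0$. ∎

Any two composites of functors $(-)^\dagger$ along factorizations of the same map $f$ are isomorphic to $f^\dagger$. So a diagram of enhanced natural maps between such composites commutes as soon as it commutes on injective hulls of residue fields.

## 6. Some explicit descriptions

### 6.1. Higher derived functors and short differentials

Keep the hypotheses of §5. The first corollary computes what is lost in passing from $f^\dagger M$ to $f^\sharp M$.

**Corollary 6.1.1.** *Let $M\in\operatorname{Coz}(\mathscr Y)$ and $x\in\mathscr X$, and factor $\hat f_x$ as in* (5). *Then*
$$H_x^{\Delta(x)+j}(f^\dagger M)\cong(R^jf^\sharp M)(x)\cong\operatorname{Ext}^j_P\big(S,\ H^r_{\mathfrak m_P}(M(f(x))\otimes_R\omega_{P/R})\big).$$

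*Proof.* The first isomorphism is (4). By 3.3.1(b), an injective resolution of $M$ gives at $f(x)$ an injective resolution of the module $M(f(x))$. The inner functor of (5) is exact and preserves injectives. This gives the second isomorphism. ∎

In a complex of injective sheaves, the differential can have components along arbitrary specializations $x\rightsquigarrow x'$. The construction of $f^\sharp$ handles only immediate specializations. The following statement explains why that is enough.

**Corollary 6.1.2.** *Every object of $\mathbf D^+(\mathscr X)$ is represented by a bounded-below complex of injectives whose differential has a nonzero component from $x$ to $x'$ only if $x'=x$ or $x'$ is an immediate specialization of $x$.*

*Proof.* The complex $\operatorname{Tot}I^\bullet$ of 4.2.1 has this form. ∎

### 6.2. Maps essentially of finite type

In [LNS, §2.1] it is left open whether a map $\operatorname{Spf}B\to\operatorname{Spf}A$ essentially of pseudo-finite type must come from a ring map with the same property. It need not, even for discrete rings over a field.

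**Proposition 6.2.1.** *There is a noetherian $\mathbb Q$-algebra $B$ such that $\operatorname{Spec}B\to\operatorname{Spec}\mathbb Q$ is essentially of finite type, but $B$ is not a localization of a finitely generated $\mathbb Q$-algebra.*

*Proof.* Let $\ell_1,\ell_2,\dots$ be the prime numbers and put $w_j=1/(1-\ell_j)$. Set
$$R=\mathbb Q[s]\big[(s-w_j)^{-1}:j\ge1\big],$$
$$B=\{(a,b)\in R\times\mathbb Q[s]\ :\ a(0)=b(0),\ a(1)=b(1)\}.$$
Let $B_0\subset B$ be the subring where $a\in\mathbb Q[s]$. It is finite over the diagonal copy of $\mathbb Q[s]$.

Inverting $s$ removes the condition at 0. The elements
$$\big((s-w_j)/(1-w_j),\ 1\big)\in B_0[1/s]$$
are units of $B[1/s]$. Multiplication by a suitable product of them carries any given element of $B[1/s]$ into $B_0[1/s]$. Thus $B[1/s]$ is a localization of $B_0[1/s]$.

The same argument applies to $B[1/(s-1)]$, using the elements $\big((s-w_j)/(-w_j),\,1\big)$. These two open sets cover $\operatorname{Spec}B$. So $\operatorname{Spec}B$ is noetherian and essentially of finite type over $\mathbb Q$.

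Now let $(a,b)$ be a unit of $B$. Then $b$ is constant, and $a=c\prod_j(s-w_j)^{n_j}$ for a constant $c$ and integers $n_j$, almost all zero. Therefore
$$1=\frac{a(1)}{a(0)}=\prod_j\ell_j^{\,n_j}.$$
All the $n_j$ vanish, so $B^\times=\mathbb Q^\times$.

If $B$ were a localization of a finitely generated algebra, only units of $B$ would be inverted, so $B$ would itself be finitely generated. But $B$ surjects onto $R$, which is not finitely generated. ∎
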